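\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ph}{\hat{\bm p}}
\newcommand{\teff}{\theta_{\rm eff}}

\begin{document}

\title{\bf Electroweak Baryogenesis from Higgsinos Alone:\\
A Closed Formula for the Singlet SUSY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a gauge singlet couples to the Higgs superfields, the phase of the Higgsino mass can change by an amount $\Delta\theta$ across the electroweak bubble wall. We show that this produces baryons without any transfer of charge to quarks or leptons, because the helicity of the massive Higgsinos biases the weak sphalerons directly. We derive this bias and a Boltzmann equation for the Higgsino spin, including a collision term which is required by detailed balance and is absent from the standard semi-classical equations. We solve the system without a moment expansion. For a slow wall that is thin compared with the mean free path, a position-independent collision operator drops out completely. The asymmetry is then $\eta_B\simeq2.5\times10^{-8}\,\teff$ with $Y/2\le\teff/\Delta\theta\le1-Y/2$ for every monotonic phase profile, where $Y(m/T)$ is the Yosida function. We also find the thin wall asymptotics at any wall velocity. For Higgsinos of mass $2T$, a transitional phase of $0.015$ accounts for the observed asymmetry in this limit, with all sfermions and gauginos decoupled.
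\end{abstract}

\section{Introduction}

A first order electroweak phase transition creates baryons if the bubble walls violate CP. Limits on electric dipole moments (EDMs) favor models in which the relevant phase disappears once the transition is over. Huber and Schmidt \cite{HS} showed that such transitional CP-violation occurs in supersymmetry with a gauge singlet, and they computed the resulting asymmetry. In their calculation a semi-classical force polarizes the charginos, top Yukawa interactions pass the asymmetry on to left-handed quarks, and the quarks bias the weak sphalerons. Their result falls roughly as $1/L_w^2$ with the wall thickness, depends on a list of rates and diffusion constants, and vanishes if all squarks are heavy. Collider searches have since made heavy squarks the case of interest.

Transport theory has developed considerably in the meantime \cite{review}. The semi-classical force \cite{JPT,CJK} has been derived from the Kadanoff--Baym equations \cite{KPSW}, recently with general self-energies \cite{EMT}. The fluid equations have been extended to all wall velocities \cite{CK} and to arbitrarily many moments \cite{KV}. The last step changes the asymmetry by up to a factor of five, and for slow walls the usual truncations show no convincing convergence. Later studies of the singlet SUSY model \cite{NMSSM} used vev-insertion sources, whose derivation has been found to be incorrect \cite{VIA}. In these treatments the sphalerons respond to quarks and leptons only. Studies of vector-like doublets \cite{VL} also rely on a transfer to these species.

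A second line of work integrates the fermions out and keeps a local coupling of the phase to the Chern--Simons number. This was proposed for a singlet in ref.~\cite{DHSS} and for the top quark in ref.~\cite{MSTV}, and it has recently been applied to axion walls \cite{VY}. A local coupling acts only where sphalerons are still fast. The prediction therefore depends on their poorly known switch-off inside the wall, and it can be very small \cite{DT}.

In this paper we treat both effects in one calculation, for Higgsinos with a mass $m$ of the order of the temperature. For a slow wall, thin compared with the mean free path, and for scattering rates which are the same in both phases, we obtain
\be\label{main}
\eta_B=\frac{135}{4\pi^2g_*}\,\frac{\Gamma}{T^4}
\left[(1-Y)\int\kappa\,d\theta+\frac Y2\,\Delta\theta\right],\qquad
Y=\int_0^\infty\frac{dp}{2T\cosh^2(E/2T)} .
\ee
Here $E=\sqrt{p^2+m^2}$, $\Gamma$ is the Chern--Simons diffusion rate in the symmetric phase, and $\kappa\Gamma$, with $0\le\kappa\le1$, is its local value in the wall. The first term is of the known local type. The second is, to our knowledge, new. It survives wherever in the wall the sphalerons switch off, and it contains no scattering rate, diffusion constant, wall thickness or squark mass.

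Several ingredients have a history. A time-dependent phase in the collision term is the idea of spontaneous baryogenesis \cite{CKN,JPT}. Light Higgsinos are known to enter the sphaleron equilibrium condition \cite{IQ}; see also ref.~\cite{GRV} for new doublets at bubble walls. It is also known that a fermion mass lets a uniformly rotating phase drive sphalerons steadily \cite{MMS}. We add the momentum- and spin-dependent form of these effects at $m\sim T$, and the solution of the resulting transport problem for a general collision operator.

Section 2 defines the model. In section 3 we derive the Boltzmann equation and the sphaleron bias to leading order in couplings and gradients. In section 4 we solve these equations, obtain eq.~(\ref{main}) and its extensions, and discuss the numbers and the approximations.

\section{The model}

The superpotential is that of ref.~\cite{HS},
\be
W=\lambda SH_1H_2+\frac k3S^3+\mu H_1H_2+rS .
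\ee
We take $\lambda$ to be small, as was done there. The sfermions, the gauginos and the second Higgs doublet are taken to be heavy. The charged and neutral Higgsinos then form one Dirac doublet $\Psi$, which interacts with the plasma through gauge bosons,
\be
{\cal L}=\bar\Psi i\gamma^\mu D_\mu\Psi-\big(me^{i\theta}\bar\Psi_R\Psi_L+{\rm h.c.}\big),
\qquad me^{i\theta}=\mu+\lambda S .
\ee
We work in the plasma frame. The wall moves with velocity $v$, and the background depends on $x=z-vt$, with the symmetric phase at $x\to+\infty$. Primes denote $d/dx$, and $\Delta\theta=\theta(\infty)-\theta(-\infty)$.

We expand to first order in the change of $\lambda S$ across the wall. At this order a change of $m$ produces only CP-even perturbations, so $m$ can be kept constant. For transitional CP-violation, where $S$ is real in the broken phase,
\be\label{dtheta}
|\Delta\theta|=|\lambda\,{\rm Im}\,S_{\rm sym}|/m .
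\ee

Let $q$ be the SU(2) topological density, with $\int d^4x\,q=\Delta N_{CS}=\Delta B/3$. The rotation $\Psi\to e^{i\theta\gamma^5/2}\Psi$ gives
\be\label{rot}
{\cal L}=\bar\Psi(i\gamma^\mu D_\mu-m)\Psi-\tfrac12\,\partial_\mu\theta\,J_5^\mu+\theta\,q ,
\qquad J_5^\mu=\bar\Psi\gamma^\mu\gamma^5\Psi .
\ee
We omit the hypercharge anomaly, which plays no role here. For $m=0$ one has $\partial_\mu J_5^\mu=-2q$, and the last two terms cancel, as they must.

\section{Higgsino transport in the semi-classical limit}

\subsection{Generalities}

One background can be solved without transport theory. Suppose that $\partial_\mu\theta$ is constant. Apart from the topological term, the Lagrangian (\ref{rot}) is then independent of space and time. This includes all interactions which we keep, with or without a constant Higgs vev. The perturbative dynamics therefore has a stationary Gibbs state. Since $J_5^\mu$ is gauge invariant, its coupling does not distinguish configurations which differ by a large gauge transformation. The topological term adds $\dot\theta N_{CS}$ to the energy. We draw two conclusions for constant $\partial_\mu\theta$:
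\begin{itemize}
\item The collision term vanishes on the Gibbs state of the rotated Hamiltonian.
\item In this state one unit of $N_{CS}$ costs the free energy ${\cal A}=\dot\theta$, for every $m>0$.
\end{itemize}
Any transport equation must reproduce both statements. As we will see, the first of them fixes the source term.

\subsection{Dispersion relation and Boltzmann equation}

Let $\bm u=\bm p/E$, and let $\bm\sigma$ act on the rest frame spin. Between one-particle states of momentum $\bm p$, the axial charge is $\bm u\cdot\bm\sigma$ and the axial current is $\bm\sigma_\parallel+(m/E)\bm\sigma_\perp$, where the components refer to $\ph$. First order perturbation theory in eq.~(\ref{rot}) gives the energy matrix
\be\label{disp}
H=E+\bm\sigma\cdot\bm\Delta,\qquad
\bm\Delta=\frac12\Big[\dot\theta\,\bm u+(\nabla\theta)_\parallel+\frac mE(\nabla\theta)_\perp\Big].
\ee
Since $J_5^\mu$ is even under charge conjugation, this also holds for antiparticles.

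Collisions mix the spin states, so we keep the full $2\times2$ density matrix,
\be\label{ansatz}
n=f(H)+\rho\;\bm\sigma\cdot\bm\psi(\bm p,\bm x,t),\qquad
f(E)=\frac1{e^{E/T}+1},\qquad \rho=-\frac{df}{dE}.
\ee
This is a parametrization and not a truncation, because $\bm\psi$ is an arbitrary function of momentum. In the Liouville operator the commutator $[H,n]$ is of second order in $\theta$. The Poisson bracket of $f(H)$ with $H$ vanishes at first order, and $\partial_tf(H)=-\rho\,\bm\sigma\cdot\partial_t\bm\Delta$.

To leading order in gradients, the linearized collision term is a local linear function of $\bm\psi$ and of $\partial_\mu\theta$. By section 3.1 it vanishes at $\bm\psi=0$ for every constant $\partial_\mu\theta$. It therefore depends on $\bm\psi$ alone, and we find
\be\label{BE}
(\partial_t+\bm u\cdot\nabla+C)\,\bm\psi=\partial_t\bm\Delta .
\ee
Here $C$ is the linearized collision operator at $\theta=0$. The same reasoning is familiar from the theory of Fermi liquids \cite{BP}. We treat the other species as a bath in equilibrium.

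We denote angular averages by a bar and use the scalar product
\be
(\bm\phi,\bm\psi)=\int_0^\infty dp\,p^2\rho\;\overline{\bm\phi^*\!\cdot\bm\psi}.
\ee
The explicit form of $C$ will not be needed. We assume:

\medskip\noindent
{\bf (C1)} $C$ is real, self-adjoint and rotation invariant, and $C\ge\gamma_0>0$.
\medskip

\noindent
These properties express detailed balance, the isotropy of the bath, and the relaxation of every spin polarization for $m>0$. The gap $\gamma_0$ may be much smaller than the total scattering rate.

For a planar wall we write $c=p_z/p$. Then $\bm\Delta=\theta'\bm d/2$ and $\partial_t+\bm u\cdot\nabla=X\partial_x$, with
\be\label{dX}
\bm d=c\,\ph+\frac mE(\hat{\bm z}-c\,\ph)-v\bm u,\qquad X=uc-v .
\ee

\subsection{Relation to the semi-classical force}

The standard equations expand around a Fermi distribution in the kinetic momentum $E\,\partial H/\partial p_z$ \cite{CJK,CK,KV}. In the wall frame the eigenvalues of (\ref{disp}) are $E\pm\theta'E_z/2E$, where $E_z^2=p_z^2+m^2$. The kinetic momentum thus exceeds the canonical one by $\pm\theta'p_z/2E_z$. For helicity $h$ the sign is replaced by its expectation value $hcE/E_z$ \cite{KV}. To first order in $v$, the standard perturbation $\bm\chi$ is therefore defined by
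\be
\bm\psi=\bm\chi+\tfrac12\dot\theta\,\bm N,\qquad \bm N=\frac{Ep_z^2}{pE_z^2}\,\ph .
\ee
In this variable eq.~(\ref{BE}) reads
\be\label{force}
X\bm\chi'+C\bm\chi=-\frac v2\,\theta''\,(\bm d-X\bm N)+\frac v2\,\theta'\,C\bm N .
\ee
At $v=0$ we have $\ph\cdot(\bm d-X\bm N)=c\,m^2/E_z^2$. The helicity component of the first term is thus the usual force term. It agrees with eq.~(2.9) of ref.~\cite{KV} for constant $m$ and to first order in $v$, their $\theta$ being our $-\theta$.

The second term is absent in refs.~\cite{CK,KV}. Without it, a constant $\theta'$ would give $\bm\chi=0$, which is not the Gibbs state $\bm\psi=0$. This term is the momentum-dependent form of the spontaneous source of refs.~\cite{CKN,JPT}, which was noted but not evaluated in ref.~\cite{HS}. Our derivation uses no vev insertions. It also does not conflict with the absence of a first order source for a prescribed bath self-energy \cite{VIA,Ning}. Such a bath absorbs axial charge, so the argument of section 3.1 does not apply to it.

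\subsection{The sphaleron bias}

We now compute the energy cost ${\cal A}$ for $\bm\psi\ne0$. Sphaleron transitions involve magnetic fields which evolve slowly compared with the time a particle needs to cross them. Their ensemble is isotropic. At linear order, and at lowest order in gradients, ${\cal A}$ can therefore depend only on the rotation invariant part $\overline{\ph\cdot\bm\psi}$ of the polarization.

In a static SU(2) magnetic field the Dirac Hamiltonian is
\be
\gamma^5\big(\Lambda+\dot\theta/2\big)+\gamma^0m,\qquad \Lambda=-i\bm\Sigma\cdot\bm D .
\ee
The operator $\Lambda$ commutes with it, and the positive energies are ${\cal E}(\Lambda)=[(\Lambda+\dot\theta/2)^2+m^2]^{1/2}$. An isotropic helicity distribution is an occupation number $n(\Lambda)$, with $\Lambda=\pm p$ in the absence of the field. Such a state is stationary in any static magnetic field. When the field is changed slowly, the work done on the particles is $\sum_jn(\Lambda_j)\,d{\cal E}(\Lambda_j)$.

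Consider a path which ends on a gauge copy of its starting point, with $\Delta N_{CS}=1$. The spectrum of $\Lambda$ returns to itself, and by the index theorem each eigenvalue has moved down by one place. The sum over levels telescopes, so the work is
\be
-\int_{-\infty}^\infty d\Lambda\;n(\Lambda)\frac{d{\cal E}}{d\Lambda}
=-2\int_m^\infty dE\,\rho\;\overline{\ph\cdot\bm\psi},
\ee
independently of the path. The equilibrium part $f({\cal E})$ has dropped out as a total derivative. Antiparticles contribute the same amount. Adding the cost $\dot\theta$ in the Gibbs state, we obtain
\be\label{bias}
{\cal A}=\dot\theta-(\bm w,\bm\psi),\qquad \bm w=\frac{4\ph}{pE}.
\ee
The norm of $\bm w$ is finite for $m>0$. This argument extends the energy balance of ref.~\cite{NN}. An Abelian current driven by the helicity of massive fermions was discussed in ref.~\cite{WFS}.

The massless limit checks the sign and normalization. For $m=0$ we have $C\ph=0$ and $\bm\Delta=\frac12\ph\,(\partial_t+\ph\cdot\nabla)\theta$. Hence $\bm\psi=\dot\theta\,\ph/2$ solves eq.~(\ref{BE}) for any $\theta(\bm x,t)$. Since $\int_0^\infty\rho\,dE=1/2$, eq.~(\ref{bias}) gives ${\cal A}=0$. The phase of a vanishing mass has no effect.

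\section{The baryon asymmetry}

\subsection{Solution of the Boltzmann equation}

By the fluctuation-dissipation relation \cite{KS}, the Chern--Simons density drifts at the rate $-\kappa\Gamma{\cal A}/2T$. The function $\kappa(x)$ rises from 0 in the broken phase to 1 in the symmetric phase. If washout is negligible, the baryon number made per unit time and area equals $v\,n_B$, where $n_B$ is the density left behind the wall. With the entropy density $s=2\pi^2g_*T^3/45$ this gives
\be\label{eta}
\eta_B=\frac{n_B}s=\frac{135}{4\pi^2g_*}\frac\Gamma{T^4}\,\teff,\qquad
\teff=-\frac1v\int dx\,\kappa\,{\cal A}.
\ee

We allow the scattering rates to change across the wall by a common factor, $C\to\alpha(x)C$. Here $\alpha$ is smooth, bounded away from zero, and equal to 1 at $x=\infty$. Constant Higgsino diffusion and helicity flip rates, as used in ref.~\cite{HS}, correspond to $\alpha=1$. We take $\theta$ to be smooth, and all profiles to approach their limits exponentially. The function $\kappa$ may be a step. Define
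\be
y=\int_0^x\alpha\,dx,\qquad a(y)=\theta'(x(y)),\qquad b(y)=\frac d{dy}\frac\kappa\alpha .
\ee
With $\hat a(k)=\int dy\,e^{-iky}a$, we have $\hat a(0)=\int\alpha\,d\theta$ and $\hat b(0)=1$.

The stationary form of eq.~(\ref{BE}) is $(X\partial_y+C)\bm\psi=-\frac v2\,\bm d\,\partial_ya$. By (C1) the resolvent
\be
R(k)=(C+ikX)^{-1}
\ee
exists for all real $k$, with $\|R\|\le1/\gamma_0$. The unique decaying solution is $\bm\psi=-v\,\partial_y\bm\xi$, where $\hat{\bm\xi}=\frac12\hat a\,R\bm d$. We insert it into eqs.~(\ref{bias}) and (\ref{eta}) and integrate by parts:
\be\label{sol1}
\teff=\int\kappa\,d\theta+\int dy\;b\,(\bm w,\bm\xi)
=\int\kappa\,d\theta+\int\frac{dk}{4\pi}\,(\bm w,R\bm d)\,\hat a\hat b^* .
\ee
The last term is bounded by $\|\bm w\|\|\bm d\|\int dk\,|\hat a\hat b|/4\pi\gamma_0$, which is of order $1/\gamma_0L_w$. Thick walls therefore give $\teff=\int\kappa\,d\theta$ at any velocity, with no suppression by $m/T$.

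For other walls a different form is useful. From $\int_0^\infty\sin(ky)\,dk/k=\frac\pi2\,{\rm sgn}\,y$ we have
\be\label{local}
\int\kappa\,d\theta=\int dy\,a(y)\int_{-\infty}^yd\tilde y\,b(\tilde y)
=\frac{\hat a(0)}2-\frac1\pi\int_0^\infty\frac{dk}k\,{\rm Im}\big[\hat a\hat b^*\big].
\ee
Equation (\ref{sol1}) thus becomes
\be\label{sol2}
\teff=\frac{\hat a(0)}2-\frac1\pi\int_0^\infty\frac{dk}k\,{\rm Im}\big[F_v\,\hat a\hat b^*\big],
\qquad F_v(k)=1-\frac{ik}2(\bm w,R\bm d).
\ee
This is the exact solution of eqs.~(\ref{BE}) and (\ref{bias}) for all $v<1$.

The function $F_v$ is the response of the bias, $\hat{\cal A}=-vF_v\hat a$. Its value $F_v(0)=1$ implies, for $\alpha=1$, the sum rule
\be\label{sum}
\int dt\,{\cal A}=\int dt\,\dot\theta .
\ee
Scattering changes where the bias acts, but not its total amount.

\subsection{Slow walls}

By the resolvent identity, $|F_v-F_0|\le{\rm const}\cdot v\,(|k|+k^2)$. Hence $\teff$ has a limit for $v\to0$, given by eq.~(\ref{sol2}) with $F_0$.

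At $v=0$, a rotation by $\pi$ about an axis in the wall reverses $X$ and $\bm d$, and leaves $C$ and $\bm w$ unchanged. It follows that $F_0(-k)=F_0(k)$. We also have $F_0(-k)=F_0(k)^*$, so $F_0$ is real.

Suppose now that $\alpha=1$, and that $\theta'$ and $\kappa'$ are even about the same point. Then $\hat a\hat b^*$ is real, and
\be\label{half}
\teff=\tfrac12\Delta\theta\qquad(v\to0,\ \mbox{symmetric profiles}).
\ee
This holds for every wall thickness, every $m>0$ and every collision operator obeying (C1). It covers a kink with the sphalerons switched off at its center, which is the geometry used in ref.~\cite{HS}.

In a real wall the sphalerons probably stop closer to the leading edge. To treat arbitrary profiles we use that the wall is thin compared with the mean free path $\ell$ of the Higgsinos. This requires $F_v$ at large $k$.

\subsection{Thin walls}

We need one further property of the collision operator.

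\medskip\noindent
{\bf (C2)} $C=\nu-G$. The loss rate $\nu(p)$ lies between two positive constants. The gain term $G$ is bounded and satisfies $\|G\bm\phi\|\le{\rm const}\cdot\int d^3p\,\rho^{1/2}|\bm\phi|$.
\medskip

\noindent
By Minkowski's inequality, the last condition holds if the symmetrized kernel of $G$ is square integrable in one momentum, uniformly in the other. This is Grad's estimate for cut-off cross sections \cite{Grad}. Note that $G$ need not be small compared with $\nu$.

Let $R_\nu=1/(\nu+ikX)$ and $k>0$. Integration over $c$ gives
\be\label{ang}
\overline{|R_\nu|^2}\le\frac\pi{2\nu ku},\qquad
\overline{|R_\nu|}\le\frac{{\rm arsinh}(ku/\nu)}{ku}.
\ee
For the first bound we extended the integral to the real line. For the second we centered the interval on the maximum of the integrand. Since $|\bm d|\le2$ and $p^2|\bm w|/u=4$, we find for large $k$
\be
\|R_\nu\bm d\|=O(k^{-1/2}),\qquad \|GR_\nu^\dagger\bm w\|=O(k^{-1}\ln k).
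\ee
The identity $R=R_\nu+RGR_\nu$ gives $\|R\bm d\|\le(1+\|G\|/\gamma_0)\|R_\nu\bm d\|$. The identity $R=R_\nu+R_\nu GR$ then gives
\be
k\,\big|(\bm w,(R-R_\nu)\bm d)\big|\le k\,\|GR_\nu^\dagger\bm w\|\,\|R\bm d\|=O(k^{-1/2}\ln k).
\ee
The gain term therefore drops out of $F_v$ at large $k$.

In the remaining term we use $dE=u\,dp$ and
\be\label{split}
\ph\cdot\bm d=c-vu=\frac{X+v(1-u^2)}u .
\ee
The result is
\begin{align}\label{Flarge}
F_v(k)={}&1-2\int_0^\infty dp\,\rho\;\overline{\left(\frac{ikX}{\nu+ikX}\right)}\nonumber\\
&-v\int_0^\infty dp\,\rho\,\frac{1-u^2}u\,\ln\frac{\nu+ik(u-v)}{\nu-ik(u+v)}
+O(k^{-1/2}\ln k).
\end{align}
The fraction in the first line has modulus at most 1 and tends to 1 for $X\neq0$. The real part of the logarithm is bounded in modulus by $\ln|(u+v)/(u-v)|$. Its imaginary part is
\be
\arctan\frac{k(u+v)}\nu+\arctan\frac{k(u-v)}\nu .
\ee
For $u>v$ this lies below $\pi$ and tends to $\pi$. For $u<v$ it tends to zero, and it is at most $\frac12\ln[(v+u)/(v-u)]$ because $1/(1+t^2)\le1/2t$. These bounds are integrable, also at $u=0$. So $F_v$ is bounded, and dominated convergence gives
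\be\label{limits}
F_0(\infty)=1-Y,\qquad {\rm Im}\,F_v(\infty)=-\pi Z,
\ee
where
\be\label{YZ}
Y=2\int_0^\infty dp\,\rho,\qquad Z=v\int_{u>v}dp\,\rho\,\frac{m^2}{pE}.
\ee
$Y$ is the Yosida function \cite{Yosida}. It falls from 1 to 0 as $m/T$ grows. For small mass, $1-Y\simeq7\zeta(3)m^2/4\pi^2T^2$. This is the thermal factor found for the local Chern--Simons coupling in ref.~\cite{MSTV}, which provides an independent check of eqs.~(\ref{BE}) and (\ref{bias}). Comparison with $F_0(0)=1$ shows that the local coupling carries only part of the bias. The remaining fraction $Y$ is spread over the distance the Higgsinos travel.

Now let all profiles be functions of $x/L_w$, set $\ell=1/\|C\|$, and take $L_w/\ell\to0$. This is equivalent to scaling $C$ down at fixed $L_w$, so it is compatible with $L_wT\gg1$. For $v\to0$ the integrand of eq.~(\ref{sol2}) is $F_0\,{\rm Im}[\hat a\hat b^*]/k$. The second factor is integrable, and at fixed $kL_w$ the bounded first factor tends to $1-Y$. Using eq.~(\ref{local}) we arrive at
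\be\label{thin}
\teff=(1-Y)\int\kappa\,d\theta+\frac Y2\int\alpha\,d\theta
\qquad(v\to0,\ \mbox{then}\ L_w/\ell\to0).
\ee
For $\alpha=1$ this is eq.~(\ref{main}). If $\theta$ is also monotonic, $0\le\kappa\le1$ implies
\be\label{bounds}
\frac Y2\le\frac{\teff}{\Delta\theta}\le1-\frac Y2 .
\ee
Both bounds are sharp. They are approached when the phase changes entirely behind, or entirely ahead of, the point where the sphalerons stop. For general $\alpha$ the lower bound is multiplied by $\inf\alpha$.

The rates cancel for a simple reason. The probability that a Higgsino scatters inside the wall is proportional to the coupling. The distance over which it then carries its polarization is inversely proportional to the coupling.

\subsection{Dependence on the wall velocity}

At fixed $v>0$, the term ${\rm Re}F_v\,{\rm Im}[\hat a\hat b^*]$ in eq.~(\ref{sol2}) still gives a bounded contribution as $L_w/\ell\to0$. We split the integral over the other term, ${\rm Im}F_v\,{\rm Re}[\hat a\hat b^*]$, at $k=1/\ell$ and $k=1/L_w$. The lowest part is bounded because ${\rm Im}F_v=O(k)$. The highest part is bounded because $\hat a$ decays. In the middle part we may replace $\hat a\hat b^*$ by $\hat a(0)$ with a bounded error, and then use eq.~(\ref{limits}). For every $0<v<1$ this gives
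\be\label{log}
\teff=\Big[Z\int\alpha\,d\theta+o(1)\Big]\ln\frac\ell{L_w}.
\ee
The asymmetry thus grows logarithmically for thin walls, and the coefficient is again independent of $C$. The logarithm comes from Higgsinos which move along with the wall. It has the same sign as the second term of eq.~(\ref{thin}). For small $v$ we have $Z\simeq v\,m\rho(m)\ln(1/v)$, which is about $0.05$ for $m=2T$ and $v=0.1$.

The non-logarithmic term at finite $v$ does depend on $C$, through eq.~(\ref{sol2}). As an example take $G=0$, $\alpha=1$, and a step $\kappa$ at $x=0$. The equation $X\bm\xi'+\nu\bm\xi=\theta'\bm d/2$ can then be integrated directly. Equations (\ref{sol1}) and (\ref{split}) give $\teff=\int K\,d\theta$, with
\be
K(x)=\kappa(x)+\int_0^\infty dp\,\rho\int_{xX<0}dc
\left[{\rm sgn}X+\frac{v(1-u^2)}{|X|}\right]e^{-\nu|x/X|},
\ee
where $-1\le c\le1$. For $x<0$ the integrand is positive, and for $x>0$ we have $K\ge1-Y$. In this example a monotonic phase therefore gives an asymmetry of the same sign at all velocities and thicknesses.

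\subsection{Evaluation and discussion}

We take $\Gamma=8\times10^{-7}\,T^4$ from the lattice calculation in the Standard Model \cite{DRT}, and $g_*=110$. Equation (\ref{eta}) becomes
\be
\eta_B=2.5\times10^{-8}\,\teff .
\ee
The observed value $8.7\times10^{-11}$ corresponds to $\teff=3.5\times10^{-3}$. Under the conditions of eq.~(\ref{bounds}) it is reached or exceeded, wherever the sphalerons stop, if
\be
|\Delta\theta|\ge7\times10^{-3}/Y .
\ee

For an example we borrow the singlet excursion of the transitionally CP-violating wall of ref.~\cite{HS}. It has $\lambda=0.05$, ${\rm Im}\,S_{\rm sym}=99$~GeV and $T\simeq100$~GeV. Table \ref{tab} follows from eqs.~(\ref{dtheta}), (\ref{half}) and (\ref{bounds}), together with the Bessel series
\be
Y=\frac{2m}T\sum_{n\ge1}(-1)^{n+1}\,n\,K_1(nm/T).
\ee
As in ref.~\cite{HS}, a small explicit phase must select one of the two CP-conjugate symmetric phases. A very small one is enough if these phases form sufficiently long before the electroweak transition \cite{EGKR}. Apart from it, the mechanism leaves no CP-violation at zero temperature.

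\begin{table}[t]\centering
\begin{tabular}{|c|c|c||c|c|c|}\hline
$m/T$&$Y$&$|\Delta\theta|$&lower bound&symmetric profiles&upper bound\\\hline
1&0.81&0.050&5.0&6.2&7.3\\
2&0.47&0.025&1.5&3.1&4.7\\
3&0.23&0.017&0.46&2.1&3.6\\\hline
\end{tabular}
\caption{$|\eta_B|$ in units of $10^{-10}$ for a slow wall with $\alpha=1$. The bounds refer to the thin wall limit. The observed value is 0.87.}
\label{tab}
\end{table}

For the same spectrum the calculation of ref.~\cite{HS} gives zero. Its result is proportional to
\be
1-\frac{k_{Q_3}+2k_T}{9k_T-k_B}\left(\frac{2k_B}{k_{Q_1}}+\frac{2k_B}{k_{Q_2}}\right),
\ee
which vanishes for the statistical factors $k_{Q_i}=6$ and $k_T=k_B=3$ of a plasma without squarks. This suppression is caused by strong sphalerons, which do not act on Higgsinos.

The results rest on the following approximations.

$\bullet$ Assumption 1: Only gauge interactions relax the Higgsino spin. We drop rates of order $\lambda^2$ and effects suppressed by the heavy masses. The singlino must not be nearly degenerate with the Higgsinos.

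$\bullet$ Assumption 2: Equations (\ref{BE}) and (\ref{bias}) hold to leading order in the gauge couplings and in $1/L_wT$, for $m\sim T$. The bath has constant temperature and velocity, and we neglect its response to the Higgsino polarization.

$\bullet$ Assumption 3: We linearize in $\lambda S$ before taking the thin wall limit. In the example $m$ changes by about 9~GeV across the wall. The resulting reflection of grazing particles is not included, and it becomes more important as the wall gets thinner.

$\bullet$ Assumption 4: (C1) and (C2) are hypotheses on the screened collision operator, and its change across the wall is modeled by the factor $\alpha$. The Higgsino diffusion constant $D\sim100/T$, compared with $L_w\lesssim20/T$ \cite{HS}, suggests that the thin wall limit is the relevant one. However, small angle scattering makes $\ell$ shorter than $D$, and we have no numerical bound on the corrections at finite $L_w/\ell$. Equations (\ref{sol2}), (\ref{sum}) and (\ref{half}) need neither (C2) nor this limit.

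$\bullet$ Assumption 5: Sphalerons are described by a local rate. This is crude inside a thin wall, but the second term of eq.~(\ref{thin}) arises in front of the wall. Washout, with a rate $\Gamma_{ws}\sim10^{-5}T$, is negligible for $v^2\gg D\Gamma_{ws}$. By a slow wall we therefore mean a velocity which is small but above a few times $10^{-2}$.

In view of these points, table \ref{tab} is a leading order estimate. It is not a complete parameter point. The wall of ref.~\cite{HS} was computed with light gauginos and before the Higgs mass was known, and we have not repeated the analysis of the potential.

\section{Conclusions}

We have computed the baryon asymmetry produced by a varying Higgsino mass phase in the singlet SUSY model. Our calculation differs from ref.~\cite{HS} in three respects. The Higgsinos enter the sphaleron bias, with the weight (\ref{bias}). The collision term vanishes on the true equilibrium state. Finally, the momentum and spin dependence of the distribution is kept in full.

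As a consequence, the asymmetry survives when squarks and gauginos decouple. It obeys the sum rule (\ref{sum}), and for slow walls it takes the closed forms (\ref{half}) and (\ref{thin}). The truncation dependence found in ref.~\cite{KV} cannot arise in these results. Compared with local baryogenesis \cite{DHSS,MSTV,VY}, we gain the lower bound (\ref{bounds}), which does not depend on where the sphalerons switch off. In the slow and thin wall limit, the transitional phase found in ref.~\cite{HS} is sufficient for Higgsinos of 100--200~GeV.

Light gauginos, a large change of the Higgsino mass across the wall, and the non-logarithmic term for fast walls require an explicit collision operator. We have not treated these cases. The test of section 3.1 applies whenever a mass phase can be rotated into derivative and topological couplings. It would therefore be worthwhile to evaluate the last term of eq.~(\ref{force}) for top quark transport as well.

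\end{document}
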